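\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=25mm, right=25mm, bottom=30mm]{geometry}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{\Large\textbf{SIMPLE EXAMPLES IN CONSTRUCTIBILITY AND PURSUIT}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite graph is cop-win exactly when it is constructible, that is, when it can be grown from a single vertex by adding one dominated vertex at a time. Ivan, Leader and Walters showed that an infinite cop-win graph can fail to be constructible. We give a new example, made from a bipartite graph and a clique, for which the whole proof is two short paragraphs.

They also found a locally finite, locally constructible graph that is not a weak cop win. We give a short proof of this as well, using a subgraph of a product that is cut out by one condition on consecutive coordinates. Finally, a variant of our first example shows that every non-zero ordinal, countable or not, is the rank of a constructible graph.
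\end{abstract}

\section{Introduction}

In the game of cops and robbers, first a cop and then a robber choose a vertex of a connected graph. They then take turns, beginning with the cop, and a turn consists of moving along an edge or staying still. The graph is \textit{cop-win} if the cop can make sure of reaching the robber's vertex after finitely many turns.

Write $x\sim y$ if the vertices $x$ and $y$ are equal or adjacent. A \textit{construction order} for a graph is a well-ordering of its vertices in which every vertex $v$ but the first has a \textit{parent}: an earlier vertex $p$ such that $p\sim w$ whenever $w\sim v$ and $w$ is not later than $v$. A graph with such an order is \textit{constructible}, and its \textit{rank} is the least order type of a construction order. Nowakowski and Winkler \cite{NW} and Quilliot \cite{Q} proved that a finite graph is cop-win if and only if it is constructible.

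For infinite graphs one implication fails at once, since a ray is constructible and the robber can run along it forever. Following work of Chastand, Laviolette and Polat \cite{CLP}, Lehner \cite{L} therefore called a graph a \textit{weak cop win} if the cop can ensure that the robber is either caught or visits each vertex only finitely often, and he proved that constructible graphs are weak cop wins. Evron, Solomon and Stahl \cite{ESS} showed that the converse is false. Ivan, Leader and Walters \cite{ILW} then proved that even a cop-win graph need not be constructible, and our first aim is a simpler proof of this theorem.

The example in \cite{ILW} is an infinite chain of copies of a special seven-vertex graph, with one further vertex. One needs a lemma about how each copy can be constructed, and a sequence of forcing moves that drives the robber through a copy. Our example needs no such building block. The cop stays in a clique, and each of his moves pushes the robber down. On the other hand, every construction order must contain an infinite descending sequence, as one sees by looking at the last vertex of a 4-cycle. The idea of getting such a sequence from the last vertices of overlapping finite sets is taken from \cite{ILW}. Cliques along which the cop travels while forcing a coordinate of the robber to decrease were used by Fl\'idr and Ivan \cite{FI}, and by Cruz Chapital, Fl\'idr and Ivan \cite{CFI}, in work on capture times. The graph in \cite{FI} is, however, constructible.

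The other main subject of \cite{ILW} is local constructibility. A graph is \textit{locally constructible} if each finite set of vertices lies in a finite constructible induced subgraph. Ivan, Leader and Walters showed that such a graph need not be a weak cop win, even if it is locally finite, and this is the hardest argument in their paper. Their graph is defined recursively by means of `hives'. Its analysis requires a family of projections that are only partly homomorphisms, two distance lemmas, and a three-stage strategy that keeps track of where the cop has been. Our second aim is to remove this machinery. We keep their plan for the robber, who hides on a 4-cycle and moves to a new one, by way of the origin, whenever the cop goes far away. But we define the graph directly by coordinates, and the robber only ever has to look at one coordinate of the cop's current position.

The paper is organised as follows. Section~2 contains the cop-win graph that is not constructible, and Section~3 the locally constructible graph that is not a weak cop win. In Section~4 we adapt the graph of Section~2 to obtain all non-zero ordinals as ranks; the countable case is again a theorem of \cite{ILW}. Section~5 lists some open problems. None of the proofs relies on an earlier result. For background on the game we refer to Bonato and Nowakowski \cite{BN}.

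\section{A cop-win graph with no construction order}

Let $G$ be the graph on the disjoint sets $A=\{a_0,a_1,\ldots\}$ and $B=\{b_0,b_1,\ldots\}$ with the following edges.
\begin{itemize}
\item Each $a_n$ is joined to $a_{n+1}$ and $a_{n+3}$.
\item Each $b_n$ is joined to $a_n$, $a_{n+1}$ and $a_{n+3}$.
\item Any two vertices of $B$ are joined.
\end{itemize}
Note that every edge inside $A$ joins indices of opposite parity.

\begin{figure}[h]
\centering
\begin{tikzpicture}[x=1.4cm,y=1cm,
  v/.style={circle,draw,fill=white,inner sep=1.5pt,font=\small}]
\fill[gray!20,rounded corners] (-0.45,1.3) rectangle (7.9,2.3);
\foreach \i in {0,...,7}{
  \node[v] (a\i) at (\i,0) {$a_{\i}$};
  \node[v] (b\i) at (\i,1.8) {$b_{\i}$};}
\foreach \i/\j in {0/1,1/2,2/3,3/4,4/5,5/6,6/7}{\draw (a\i)--(a\j);}
\foreach \i/\j in {0/3,1/4,2/5,3/6,4/7}{\draw (a\i) to[bend right=35] (a\j);}
\foreach \j in {2,3,5}{\draw[very thick] (b2)--(a\j);}
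\node at (7.6,0) {$\cdots$};
\node at (7.6,1.8) {$\cdots$};
\end{tikzpicture}
\caption{The graph $G$. The shaded set is a clique. Of the edges between $A$ and $B$, only those at $b_2$ are drawn.}
\end{figure}

\begin{theorem}\label{t:copwin}
The graph $G$ is cop-win and has no construction order.
\end{theorem}
\begin{proof}
The cop starts in $B$, and catches the robber as soon as he is able to. On any turn when he is not able to, the robber must be at some $a_n$, and the cop moves to $b_n$. From there he can reach $a_n$, $a_{n+1}$, $a_{n+3}$ and all of $B$, so the robber survives only by moving to $a_{n-1}$ or $a_{n-3}$. The robber's index cannot decrease forever, so he is caught.

Now suppose that $G$ has a construction order, and fix $n$. Let $v$ be the last vertex of the 4-cycle $a_na_{n+1}a_{n+2}a_{n+3}$ in this order, and let $u,u'$ be its two neighbours on the cycle. The parent of $v$ is not in $A$, since it would form a triangle with $v$ and one of $u,u'$, while $G[A]$ is bipartite. So it is some $b_m$, and hence $\{u,v,u'\}=\{a_m,a_{m+1},a_{m+3}\}$. By parity $v=a_m$. Thus $v$ has a smaller index than both of its neighbours on the cycle, which means that $v=a_n$. In particular $a_{n+1}$ comes before $a_n$. This holds for every $n$, which is impossible in a well-ordering.
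\end{proof}

The example in \cite{ILW} has just one vertex of infinite degree, and we can arrange this too. Keep the edge $b_mb_n$ only when $|m-n|\le 3$, and add a vertex joined to all of $B$ and to nothing else. The cop starts at the new vertex and plays as before. His moves are still legal, and from $b_n$ he can still reach every neighbour of $a_n$ in $B$. The second paragraph of the proof is unaffected, as the new vertex has no neighbour in $A$.

\section{Local constructibility does not give a weak cop win}

We begin with a sequence of finite graphs, each a tube closed at the top. For $n\ge1$ put $L_n=2n+5$. The vertices of $T_n$ are the pairs $(h,\theta)$, with \textit{height} $h\in\{0,1,\ldots,L_n\}$ and \textit{angle} $\theta\in\mathbb Z_4$, and $(h,\theta)\sim(h',\theta')$ if and only if
\[
|h-h'|\le 1\ \text{ and }\ \theta-\theta'\in\{-1,0,1\},\qquad\text{or}\qquad h=h'=L_n .
\]
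We write $o=(0,0)$ and $r_n=(L_n,0)$. List the vertices of $T_n$ by decreasing height, starting with $r_n$. This is a construction order, in which the parent of $(h,\theta)$ is $(h+1,\theta)$ if $h<L_n$, and is $r_n$ if $h=L_n$. Note that if a vertex has angle $0$ then so does its parent.

A vertex of our graph $H$ is a sequence $v=(\ell;v_1,v_2,\ldots)$, where the \textit{level} $\ell$ is a non-negative integer, $v_n\in T_n$ for all $n$, and $v_n=o$ for all $n>\ell$. We call the height and angle of $v_n$ the $n$th height and $n$th angle of $v$, and we require that, for every $n\geq 1$,
\begin{equation}
\text{if the $n$th height of $v$ is positive then the $(n+1)$th angle of $v$ is $0$.}\tag{$*$}
\end{equation}
We set $v\sim w$ if the levels of $v$ and $w$ differ by at most $1$ and $v_n\sim w_n$ for all $n$.

The tubes, and the use of levels to make degrees finite, come from \cite{ILW}, where $T_n$ would be written $C_4*P_{L_n}$. Tubes also appear in Lehner's work \cite{L}, in the form of a short one with a cone on top. The new step is to combine the tubes in a product, subject to $(*)$. This condition says that a cop who has climbed the $n$th tube cannot follow the robber round the next tube until he has come all the way down again.

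\begin{theorem}\label{t:local}
The graph $H$ is locally finite and locally constructible, and the robber can evade capture on $H$ while visiting some vertex infinitely often. In particular, $H$ is not a weak cop win.
\end{theorem}
\begin{proof}
Each level is finite, and the levels of adjacent vertices differ by at most $1$, so $H$ is locally finite. Every finite set of vertices lies in one of the finite graphs $H_N$ induced by the vertices of level at most $N$. So local constructibility follows from our first claim, which is a version of the familiar fact \cite{NW} that a product of finite cop-win graphs is cop-win.

\begin{claim}
Each $H_N$ is constructible.
\end{claim}
\begin{proof}
Order the vertices by decreasing level. Within a level, compare two vertices at the largest index $n$ where they differ, using the order on $T_n$. The first vertex is $(N;r_1,\ldots,r_N,o,o,\ldots)$. We find a parent $p$ for any other vertex $v$. Below, $w$ is any vertex of $H_N$ with $w\sim v$ that is not later than $v$.

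If $v$ has level $\ell<N$, obtain $p$ from $v$ by raising the level to $\ell+1$. Then $p$ precedes $v$, and $w\sim p$ because $w$ has level $\ell$ or $\ell+1$.

If $v$ has level $N$, take the largest $k\le N$ with $v_k\ne r_k$, and obtain $p$ by replacing $v_k$ with its parent in $T_k$. This preserves $(*)$, since a zero angle stays zero and $v_{k+1}$, being $r_{k+1}$ or $o$, has angle $0$. So $p$ is a vertex of $H_N$, and it precedes $v$. As $w$ is not later than $v$, it has level $N$, it has $w_j=r_j$ for $k<j\le N$, and $w_k$ is not later than $v_k$. Since $w_k\sim v_k$ we get $w_k\sim p_k$, and so $w\sim p$.
\end{proof}

\begin{claim}
The robber can avoid capture and visit some vertex infinitely often.
\end{claim}
\begin{proof}
Let $s_n=(n;o,o,\ldots)$, so that $s_0s_1s_2\ldots$ is a ray. For $n\ge1$, let $c(n,\theta)$ be obtained from $s_n$ by changing the $n$th angle to $\theta$. For each $n$ these four vertices form a cycle through $s_n$. The robber will use only the ray and these cycles, so all his heights will always be $0$.

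Call a position \textit{$n$-safe} if the cop is to move, the robber is at some $c(n,\theta)$, and the cop's $n$th angle is $\theta+2$. In such a position the cop is neither at nor adjacent to the robber's vertex. The robber can begin in an $n$-safe position, by choosing $n$ greater than the cop's level and starting at $c(n,2)$. Suppose now that the cop moves from an $n$-safe position.
\begin{itemize}
\item Case 1. The cop's $n$th height is now less than $L_n$. Then his $n$th angle has changed by $0$ or $\pm1$. The robber makes the same change, and the position is $n$-safe again.
\item Case 2. The cop's $n$th height is now $L_n$. The robber runs to $s_n$, down the ray to $s_0$, up the ray to $s_{n+1}$, and on to $c(n+1,2)$. This takes at most $2+n+(n+1)+2=L_n$ moves. Between the first and the last of them the cop moves at most $L_n-1$ times, so his $n$th height stays positive. Hence the robber is not caught, and by $(*)$ the position on his arrival is $(n+1)$-safe.
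\end{itemize}
So the robber is never caught. If Case 2 occurs infinitely often then he visits $s_0$ infinitely often, and otherwise he eventually stays on one 4-cycle.
\end{proof}
The two claims complete the proof of Theorem~\ref{t:local}.
\end{proof}

\section{The ranks of constructible graphs}

Evron, Solomon and Stahl \cite{ESS} showed that the ranks of countable constructible graphs are unbounded among the countable ordinals. Ivan, Leader and Walters \cite{ILW} showed, by transfinite induction, that every non-zero countable ordinal occurs. The 4-cycle argument of Section~2 lets us write down a graph of any given rank directly: we just reverse the direction in which it forces the vertices to be added.

As usual, the parity of an ordinal $\lambda+m$, where $\lambda$ is zero or a limit and $m$ is finite, is the parity of $m$. For an infinite ordinal $\alpha$, let $G_\alpha$ be the graph on $A=\{a_\xi:\xi<\alpha\}$ and $B=\{b_\xi:\xi<\alpha+2\}$ with the following edges.
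\begin{itemize}
\item Two vertices of $A$ are joined if their indices have opposite parity.
\item We join $b_\xi$ to $a_\eta$ if $\eta=\xi$, or if $\eta<\xi$ and $\eta,\xi$ have opposite parity.
\item Any two vertices of $B$ are joined.
\end{itemize}

\begin{theorem}
Every non-zero ordinal $\alpha$ is the rank of some constructible graph.
\end{theorem}
\begin{proof}
For finite $\alpha$ take a path on $\alpha$ vertices. For infinite $\alpha$ we show that $G_\alpha$ has rank $\alpha$.

Let $\kappa$ be the initial ordinal of cardinality $|\alpha|$, and fix a bijection $f\colon\kappa\to\alpha$. List $b_\alpha$, then $b_{\alpha+1}$, and then $A$ in order of increasing index. Immediately before each $a_\xi$ with $\xi<\kappa$, insert whichever of $b_\xi$ and $b_{f(\xi)}$ have not yet appeared. We have put finitely many vertices in front of each term of a sequence of limit type $\kappa$, which does not change its type, so the whole list has type $\alpha$. Also $b_\xi$ precedes $a_\xi$ for every $\xi<\alpha$. This is a construction order. Indeed, $b_{\alpha+1}$ has parent $b_\alpha$, and for $\xi<\alpha$ the vertex $a_\xi$ has parent $b_\xi$, while $b_\xi$ has as parent whichever of $b_\alpha,b_{\alpha+1}$ has index of the same parity as $\xi$.

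Conversely, take any construction order. If $\xi_1<\xi_2<\xi_3<\xi_4<\alpha$ alternate in parity then $a_{\xi_1}a_{\xi_2}a_{\xi_3}a_{\xi_4}$ is a 4-cycle. Let $v$ be its last vertex, and $u,u'$ the neighbours of $v$ on it. As $G_\alpha[A]$ is bipartite, the parent of $v$ is some $b_\zeta$. Now $b_\zeta$ has no neighbour in $A$ whose index has the parity of $\zeta$, except for $a_\zeta$. So $v=a_\zeta$, and $u,u'$ have smaller indices than $v$. Hence $v=a_{\xi_4}$.

It follows that $a_\eta$ precedes $a_\xi$ whenever $3\le\eta<\xi<\alpha$. If $\eta$ and $\xi$ have opposite parity, apply the above to $0,1,\eta,\xi$ or to $1,2,\eta,\xi$. If they have the same parity, go by way of $\eta+1$. The ordinals $\xi$ with $3\le\xi<\alpha$ have order type $\alpha$, so the construction order has type at least $\alpha$.
\end{proof}

\section{Open Problems}

The cop's strategy in Theorem~\ref{t:copwin} can take arbitrarily long, depending on where the robber starts. We do not know if this is unavoidable.

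\begin{question}
Suppose that the cop can catch the robber within a fixed finite number of moves. Must the graph be constructible?
\end{question}

Ivan, Leader and Walters \cite{ILW} ask whether a graph must be locally constructible if the cop can drive the robber out of each finite set. The following special case seems a natural place to start.

\begin{question}
Is every cop-win graph locally constructible?
\end{question}

Finally, the degrees in $H$ are finite but grow with the level, since more and more tubes are in use.

\begin{question}
Is every locally constructible graph of bounded degree a weak cop win?
\end{question}

\end{document}
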